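\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bud}{\mathfrak{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LW}{\mathit{LW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\POA}{\mathit{POA}}
\newcommand{\EQ}{\mathit{EQ}}
\newcommand{\MNE}{\mathit{MNE}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\CCE}{\mathit{CCE}}
\newcommand{\add}{\textsc{add}}
\newcommand{\sub}{\textsc{sub}}
\newcommand{\xos}{\textsc{xos}}
\newcommand{\val}{\textsc{val}}

\title{\bfseries Exact Liquid Welfare Guarantees for Every Set of Autobidding Types}
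\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study simultaneous first-price auctions in which an agent of type $t\in[0,1]$ maximizes value minus $t$ times payment, under return-on-investment and budget constraints. For fractionally subadditive (XOS) valuations, Colini-Baldeschi et al.\ bounded the liquid welfare price of anarchy (POA) by a function $P(h)\in[2,2.189]$ of the largest type $h$. The bound is tight if value maximizers are present, and it is tight for coarse correlated equilibria (CCE) if agents have budgets. We address the other cases.

Without budgets, we determine the POA of CCE for XOS valuations and every type set. It is an explicit function of $h$ and the smallest type $\ell$, and it is strictly below $P(h)$ whenever $\ell>0$. For some type sets it is also strictly below every bound that type-dependent smoothness can give. With budgets, we settle the open question of Colini-Baldeschi et al.\ on mixed Nash equilibria, and the answer depends on the valuation class. For $\ell>0$, the POA of mixed and correlated equilibria is exactly $2$ for additive valuations and exactly $P(h)$ for submodular and XOS valuations. For additive valuations without budgets it is exactly $2-\ell$.
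\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
An autobidder buys advertising slots on behalf of an advertiser, who limits its total spending (a \emph{budget}) and its spending per unit of value (a \emph{return-on-investment}, or \emph{ROI}, constraint). Autobidders differ in how much they mind paying. In the \emph{hybrid agent model}, an agent of type $t$ maximizes value minus $t$ times payment. Type $0$ is a value maximizer and type $1$ is a utility maximizer. We ask how the worst-case efficiency of simultaneous first-price auctions depends on the set $T$ of types in the market. Throughout, $\ell=\min T$ and $h=\max T$.

\paragraph{State of the Art.}
For additive valuations without budgets, Deng et al.~\cite{DMMZZ} showed that the POA of mixed Nash equilibria (MNE) is $2$ for $T=\{0\}$ and about $2.188$ for $T=\{0,1\}$; see also~\cite{LMP}. Colini-Baldeschi, Klumper, Kroll, Leonardi, Sch\"afer and Tsikiridis~\cite{CKKLST} extended the upper bounds to all types, budgets, XOS valuations and CCE. Their main theorem bounds the POA by $P(h)$, which equals $2$ up to $h=\theta\approx0.797$ and then grows to about $2.188$. The proof uses a type-dependent smoothness framework and an associated mathematical program.

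If $\ell>0$, their results leave two gaps. First, without budgets they improve on $P(h)$ only for a single type, where they get a bound $Q(h)$, and for $\ell$ at least about $0.741$. They have a matching lower bound only for a single type $t\ge1-1/e$. Second, with budgets they place the POA of MNE between $2$ and $P(h)$, and they pose its value as an open question.

\paragraph{Our Contributions.}
\begin{enumerate}\itemsep0pt
\item We determine the POA of CCE for XOS valuations without budgets, for every type set (Theorem~\ref{thm:main}). It is the function $R(\ell,h)$ of Definition~\ref{def:R}, and $R(0,h)=P(h)$.
\item With budgets, we determine the POA for every type set, for additive, submodular and XOS valuations, and for MNE, correlated equilibria (CE) and CCE (Theorems~\ref{thm:add} and~\ref{thm:sub}). This answers the open question of~\cite{CKKLST}.
\item Without budgets and for $\ell>0$, we show that the POA of MNE and CE is $2-\ell$ for additive valuations (Theorem~\ref{thm:add}). We also show that the single-type bound $Q(t)$ is tight for every $t$, already for MNE with submodular valuations (Theorem~\ref{thm:Q}).
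\end{enumerate}
All our upper bounds hold against the best \emph{lottery} over allocations, which is a stronger benchmark than that of~\cite{CKKLST} when agents have budgets.

\begin{table}[t]
\centering\small
\begin{tabular}{cllcl}
\toprule
\textbf{Budgets}&\textbf{Valuations}&\textbf{Equilibria}&\textbf{POA}&\textbf{Statements}\\
\midrule
yes&additive&MNE, CE&$2$&Thm.~\ref{thm:add}\\
yes&submodular, XOS&MNE, CE&$P(h)$&Thm.~\ref{thm:sub}\\
yes&all three classes&CCE&$P(h)$&\cite{CKKLST}\\
\midrule
no&XOS&CCE&$R(\ell,h)$&Thm.~\ref{thm:main}\\
no&additive&MNE, CE&$2-\ell$&Thm.~\ref{thm:add}\\
no&\multicolumn{2}{l}{all other combinations}&in $[Q(\ell),R(\ell,h)]$&Cor.~\ref{cor:rest}\\
\bottomrule
\end{tabular}
\caption{The POA for $\ell>0$. The interval in the last row is a single point if $\ell=h$ or if $(\ell,h)$ is below the threshold of Definition~\ref{def:R}. For $\ell=0$, every entry equals $P(h)$ by~\cite{CKKLST}.}
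\label{tab:all}
\end{table}

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
$(\ell,h)$&$(0.25,0.75)$&$(0.5,1)$&$(0.75,1)$&$(0.9,1)$\\
\midrule
Best bound stated in~\cite{CKKLST}&$2$&$2.188$&$1.811$&$1.656$\\
Optimum $S(\ell,h)$ of their program&$1.863$&$1.923$&$1.756$&$1.650$\\
Exact value $R(\ell,h)$&$1.863$&$1.923$&$1.754$&$1.632$\\
\bottomrule
\end{tabular}
\caption{CCE of budget-free instances with XOS valuations (rounded values).}
\label{tab:num}
\end{table}

\paragraph{Overview and Significance of Our Results.}
Table~\ref{tab:all} lists the results and Table~\ref{tab:num} gives numerical examples. Without budgets, only the two extreme types matter. The POA equals $Q(\ell)$ until $h$ passes a threshold that depends on $\ell$, and then it starts to depend on $h$. When all types are large, the POA can be smaller than the optimum of the smoothness program, so no choice of parameters in that program yields Theorem~\ref{thm:main}.

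For additive valuations, the POA of MNE is discontinuous in the types. It is about $2.188$ for $T=\{0,1\}$, but at most $2$ for $T=\{\varepsilon,1\}$ and any $\varepsilon>0$. So the lower bound of~\cite{DMMZZ} needs agents that are exactly indifferent to payments. With budgets and submodular valuations, the value $2.188$ is reached by utility maximizers alone.

The classification is not complete. The last row of Table~\ref{tab:all} remains open for $0<\ell<h$ above the threshold. We also do not consider reserve prices.

\paragraph{Our Techniques.}
A smoothness argument lets each agent bid for its \emph{optimal} bundle. We add a second deviation, in which the agent bids for an independent sample of its own \emph{equilibrium} bundle. This limits the value that low types can collect from items that are often cheap, and hence the payments that they can afford. Both deviations draw on the same revenue. To share it between them, we decompose each expected price into layers, one for each value that a bidder could have. We remove the constraints on deviations by Lagrange multipliers. A two-agent instance shows that the resulting bound is tight.

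For CE, the multipliers turn an additive instance into separate unconstrained single-item auctions, whose outcomes are efficient for rescaled values. This step needs $\ell>0$.

\paragraph{Further Related Work.}
Smoothness for auctions is due to Syrgkanis and Tardos~\cite{ST}, and liquid welfare to Dobzinski and Paes Leme~\cite{DP}. The lottery benchmark is used by Liaw, Mehta and Zhu~\cite{LMZ}. Kroll, Sch\"afer and Tsikiridis~\cite{KST} recently studied liquid welfare in auctions with budgets. For CCE of simultaneous first-price auctions with subadditive valuations, a class that we do not treat, they obtain a POA of $2$ without budgets and at most $3$ with budgets.

We use several existing ideas. Rescaling values by multipliers is standard in autobidding and pacing~\cite{ABM,BKK}. Deviations sampled from the equilibrium appear in Feldman et al.~\cite{FFGL}, who sample prices. Lemma~\ref{lem:layers} is a layered form of the value covering of Hartline, Hoy and Taggart~\cite{HHT}. Lemma~\ref{lem:FLN} is due to Feldman, Lucier and Nisan~\cite{FLN}. The price distributions in our lower bounds are those of~\cite{CKST,DMMZZ,CKKLST}, and the grid of Section~\ref{sec:grid} is due to Christodoulou et al.~\cite{CKST}.

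\section{Preliminaries}

\paragraph{Auctions and Valuations.}
There are finitely many items and at least two agents. Each agent places a nonnegative bid on each item. Item $j$ goes to a highest bidder, who pays that bid, denoted by $p_j$. Ties on $j$ are resolved by a fixed rule that depends only on the bids on $j$. As in~\cite{CKKLST}, a lower bound may choose this rule.

Agent $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$. A \emph{clause} of $v_i$ is a vector $w\ge0$ with $w(X):=\sum_{j\in X}w_j\le v_i(X)$ for all sets $X$. The valuation is \emph{XOS} if every set $X$ has a \emph{supporting} clause, which vanishes outside $X$ and satisfies $w(X)=v_i(X)$. Additive valuations are submodular, and submodular valuations are XOS.

\paragraph{Hybrid Agents and Equilibria.}
Agent $i$ has a type $t_i\in[0,1]$ and a budget $\bud_i\in(0,\infty]$. Given a random bid profile, let $V_i$ and $C_i$ be its expected value and expected payment. Its \emph{gain} is $V_i-t_iC_i$. The profile is \emph{feasible} for $i$ if $C_i\le V_i$ and $C_i\le\bud_i$. (ROI targets are normalized to $1$, as in~\cite{CKKLST}.)

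A \emph{deviation} replaces the bids of $i$ by a random vector that is independent of the profile. A \emph{swap} replaces them by a random function of $i$'s own bids. A profile that is feasible for all agents is a \emph{CCE} if no agent has a feasible deviation with larger gain, and a \emph{CE} if no agent has a feasible swap with larger gain. An \emph{MNE} is a CCE in which the agents bid independently. Every MNE is a CE, and every CE is a CCE.

\paragraph{Liquid Price of Anarchy.}
The liquid welfare is $\LW=\sum_i\min\{V_i,\bud_i\}$. In equilibrium,
\begin{equation}\label{eq:rev}
\textstyle\sum_j\E[p_j]=\sum_iC_i\le\LW.
\end{equation}
Let $\OPT$ be the maximum of $\sum_i\min\{v_i(O_i),\bud_i\}$ over allocations $(O_i)$. Let $\OPT^*\ge\OPT$ be the maximum of $\sum_i\min\{\E[v_i(O_i)],\bud_i\}$ over random allocations. The two coincide without budgets.

For a finite set $T\subseteq[0,1]$ and $\val\in\{\add,\sub,\xos\}$, let $\I^T_\val$ be the class of instances with types in $T$ and valuations in the given class. Let $\I^{T,\infty}_\val$ be its budget-free subclass. Requiring every type of $T$ to occur changes nothing, since we can add agents of value zero who bid zero and lose all ties. We write $\EQ\text{-}\POA(\I)$ for the supremum of $\OPT/\LW$ over the instances in $\I$ and their equilibria of kind $\EQ$.

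\paragraph{Auxiliary Functions.}
For $t\in[0,1]$ and $\omega\in(0,1]$ with $t\omega<1$, let
\[
L_t(\omega)=\int_0^\omega\frac{dz}{1-tz},
\]
so that $tL_t(\omega)=-\ln(1-t\omega)$ and $L_0(\omega)=\omega$. From the integrand we see that $L_t(\omega)$ increases in $t$, that $(1-t)L_t(\omega)$ decreases in $t$, and that $L_t(\omega)/\omega$ increases in $\omega$ if $t>0$. All three are strict.

Let $\varphi(q)=1-q+q\ln q$ on $[0,1]$, with $\varphi(0)=1$. This function is convex and decreases to $\varphi(1)=0$. Minimizing over $q$ gives
\begin{equation}\label{eq:phi}
\varphi(q)+xq\ge1-e^{-x}\qquad\text{for all }x\ge0.
\end{equation}
Let $\theta\approx0.797$ be the positive solution of $-\ln(1-\theta)=2\theta$, and let $W_0$ be the principal branch of the Lambert function. The bounds of~\cite{CKKLST} are
\[
P(t)=\begin{cases}2,&t\le\theta,\\ 1+\dfrac{t}{1+W_0(-e^{-t-1})},&t>\theta,\end{cases}
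\qquad
Q(t)=\begin{cases}1+(1-t)L_t(1),&t\le1-1/e,\\ e/(e-1),&t>1-1/e.\end{cases}
\]
We use the following known lower bounds.

\begin{fact}[\cite{CKKLST}, Theorems 4.3--4.5 and Corollary 4.2; \cite{LMP,DMMZZ} for $T=\{0\}$]\label{fact}
For every $T$:
\begin{enumerate}\itemsep0pt
\item[(i)] $\CCE\text{-}\POA(\I^T_\add)\ge P(h)$ and $\MNE\text{-}\POA(\I^T_\add)\ge2$.
\item[(ii)] If $\ell=0$, then $\MNE\text{-}\POA(\I^{T,\infty}_\add)\ge P(h)$.
\item[(iii)] If $h\ge1-1/e$, then $\CCE\text{-}\POA(\I^{T,\infty}_\add)\ge e/(e-1)$.
\end{enumerate}
\end{fact}

\section{Two-Deviation Framework}

We first find the best bound that the usual deviation gives. We then develop the two tools needed for the second deviation.

\subsection{The Optimal Smoothness Bound}

Define
\[
S(\ell,h)=\inf_{0<\omega\le1,\ h\omega<1}\ \frac{\max\{L_h(\omega),\,1+(1-\ell)L_\ell(\omega)\}}{\omega}.
\]

\begin{proposition}\label{prop:S}
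Every CCE of an instance in $\I^T_\xos$ satisfies $\OPT^*\le S(0,h)\,\LW$, and $S(0,h)=P(h)$. If the instance is budget-free, then $\OPT\le S(\ell,h)\,\LW$.
\end{proposition}

\begin{proof}
We use the bid density of~\cite{ST,CKKLST}. Fix $\omega$ and an optimal random allocation $(O_i)$, independent of the bids. Put $v_i^*=\min\{\E[v_i(O_i)],\bud_i\}$ and $Z_i=\E[\sum_{j\in O_i}p_j]$. Let $w$ be a supporting clause of $O_i$, scaled by a constant at most $1$ so that $\E[w(O_i)]=v_i^*$.

Let agent $i$, of type $t$, draw $O_i$, draw $z\in[0,\omega]$ with density $1/((1-tz)L_t(\omega))$, and bid $zw$. It never pays more than the value it receives, and its expected payment is at most $v_i^*$. So the deviation is feasible. Given $w$ and the original prices, item $j$ contributes at least
\[
\E_z\big[(1-tz)\,w_j\mathbf 1\{zw_j>p_j\}\big]=(\omega w_j-p_j)^+/L_t(\omega)
\]
to the gain. Hence $\omega v_i^*-Z_i\le L_t(\omega)(V_i-tC_i)$. Since $0\le C_i\le V_i$,
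\[
\omega v_i^*-Z_i+C_i\le\max\{L_t(\omega),1+(1-t)L_t(\omega)\}\,V_i\le\max\{L_h(\omega),1+(1-\ell)L_\ell(\omega)\}\,V_i .
\]
If $V_i>\bud_i$, we use instead that the left side is at most $(1+\omega)\bud_i$. Summing over $i$ and using $\sum_iZ_i\le\sum_iC_i$ gives both bounds.

It remains to compute $S(0,h)$. If $h\le\theta$, then $L_h(1)\le2$ and the infimum is $2$. Otherwise it is attained where $L_h(\omega)=1+\omega$. There $a=1-h\omega$ satisfies $ae^{-a}=e^{-h-1}$. Thus $a=-W_0(-e^{-h-1})$ and $S(0,h)=1+1/\omega=P(h)$.
\end{proof}

For $\ell>0$ and no budgets, $S(\ell,h)$ is the best bound available from the POA-revealing program of~\cite[Section 3.3]{CKKLST}. Indeed, its feasible solutions are $\mu_t=1/L_t(\omega_t)$ and $\lambda_t=\omega_t\mu_t$ with $\omega_t\in(0,1]$, and such a solution gives the bound
\[
\max\Big\{\max_t\frac{L_t(\omega_t)}{\omega_t},\ \max_t\frac1{\omega_t}+\max_t\frac{(1-t)L_t(\omega_t)}{\omega_t}\Big\}.
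\]
Replacing every $\omega_t$ by $\min_t\omega_t$ does not increase this expression, and it yields the expression that defines $S$.

\subsection{Effective Types}

We write $(V',C')$ for the expected value and payment of an agent after a deviation or swap. We only consider those with $C'<\infty$.

\begin{lemma}\label{lem:eff}
Fix an agent $i$.
\begin{enumerate}\itemsep0pt
\item[(a)] In a CCE of a budget-free instance, there is $r_i\in[0,1]$ such that, with $s_i=1-r_i(1-t_i)$, every deviation satisfies $V'-s_iC'\le r_i(V_i-t_iC_i)$.
\item[(b)] In a CE of any instance, there is $s_i\ge t_i$ such that every swap satisfies $V'-s_iC'\le V_i-s_iC_i$. Moreover, $s_i\le1$ unless $C_i=\bud_i$.
\end{enumerate}
Both statements include infeasible deviations and swaps. We call $s_i$ the \emph{effective type} of $i$.
\end{lemma}

\begin{proof}
The set $\Omega$ of attainable pairs $(V',C')$ is convex and contains a pair with $C'=0$. In case (b) it also contains $(V_i,C_i)$. If $V'\le C'$ on all of $\Omega$, take $r_i=0$ in (a) and $s_i=1$ in (b).

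Otherwise, mixing a pair that has $V'>C'$ with the zero bid satisfies both constraints strictly. By Lagrange duality there are $\mu,\nu\ge0$ such that
\[
V'-t_iC'+\mu(V'-C')+\nu(\bud_i-C')\le V_i-t_iC_i\qquad\text{on }\Omega.
\]
If $\bud_i=\infty$, the last term on the left is absent and $\nu=0$. For (a), take $r_i=1/(1+\mu)$. For (b), substituting $(V_i,C_i)$ shows that both multiplier terms vanish at this pair. So $s_i=(t_i+\mu+\nu)/(1+\mu)$ works, and $s_i>1$ forces $\nu>0$ and hence $C_i=\bud_i$.
\end{proof}

\subsection{Price Layers}

Fix a random bid profile. For an item $j$ and $y\ge0$, define
\[
U_j(y)=\sup_{z\ge0}\ (y-z)\,\Prob[p_j\le z].
\]
This function is convex and nonnegative, and $U_j(0)=0$. Its right derivative $q_j$ is nondecreasing and takes values in $[0,1]$, and $U_j(y)=\int_0^yq_j$.

\begin{lemma}\label{lem:layers}
$\E[p_j]\ge\int_0^\infty\varphi(q_j(y))\,dy$.
\end{lemma}

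\begin{proof}
For $x\in(0,1)$, let $z_x$ be the least $z$ with $\Prob[p_j\le z]\ge x$. Then $U_j(y)\ge(y-z_x)x$ for all $y\ge0$, that is, $xz_x\ge\int_0^y(x-q_j)$. Since $q_j$ is nondecreasing, taking the supremum over $y$ gives $z_x\ge\int_0^\infty(1-q_j(y)/x)^+dy$. Now integrate over $x$, using $\int_0^1z_x\,dx=\E[p_j]$ and $\int_0^1(1-q/x)^+dx=\varphi(q)$.
\end{proof}

\begin{lemma}\label{lem:clause}
Consider a CCE of a budget-free instance with $\ell>0$, and let $u_i=r_i(V_i-t_iC_i)/s_i$. Every clause $w$ of $v_i$ satisfies $\sum_jU_j(w_j/s_i)\le u_i$.
\end{lemma}

\begin{proof}
For each $j$ with $w_j>0$, choose $0\le z_j<w_j/s_i$ and bid $z_j+\varepsilon\le w_j/s_i$. Bid zero elsewhere. Each such item is won whenever $p_j\le z_j$. So $V'/s_i-C'\ge\sum_{j:w_j>0}(w_j/s_i-z_j-\varepsilon)\Prob[p_j\le z_j]$. Apply Lemma~\ref{lem:eff}(a), let $\varepsilon\to0$, and take the supremum over the $z_j$.
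\end{proof}

\section{Liquid Welfare Guarantees Without Budgets}\label{sec:cce}

\subsection{The Exact Bound}

Given $\ell\le h$ and $\omega$, write $a_t=1-t\omega$ and $\alpha_t=-\ln a_t=tL_t(\omega)$. Define
\[
c=\min\Big\{a_h,\ \max\Big\{1-\ell,\ \frac{a_h}{e\,a_\ell}\Big\}\Big\},\qquad
\beta=\ln\frac{a_h}{c},\qquad\gamma=a_h-c,
\]
\[
\Phi(\omega)=1+(1-\ell)L_\ell(\omega)-\frac{\gamma-(1-\ell)\beta}{\ell}.
\]
The last fraction is read as $0$ when $c=a_h$, which always holds if $\ell=0$.

\begin{definition}\label{def:R}
The pair $(\ell,h)$ is \emph{below the threshold} if $h<1$ and $L_h(1)\le1+(1-\ell)L_\ell(1)$. In this case, let $R(\ell,h)=1+(1-\ell)L_\ell(1)$. Otherwise the pair is \emph{above the threshold}, and we let $R(\ell,h)=L_h(\omega)/\omega$, where $\omega\in(0,1]$ solves
\begin{equation}\label{eq:root}
L_h(\omega)=\Phi(\omega),\qquad0<a_h\le1/e\le a_\ell .
\end{equation}
\end{definition}

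Appendix~\ref{app:root} shows that \eqref{eq:root} has a solution. The proof below applies to every solution, and $L_h(\omega)/\omega$ is strictly increasing, so the solution is unique. For $\ell=0$, the computation in Proposition~\ref{prop:S} gives $R(0,h)=P(h)$. Below the threshold we have $\ell L_\ell(1)\le1$, so $\ell\le1-1/e$ and $R(\ell,h)=Q(\ell)$. Finally, $R(t,t)=Q(t)$ for all $t$; for $t>1-1/e$ the solution is $\omega=(1-1/e)/t$.

\begin{theorem}\label{thm:main}
For every type set $T$, it holds that $\CCE\text{-}\POA(\I^{T,\infty}_\xos)=R(\ell,h)$.
\end{theorem}

\begin{corollary}
If $\ell>0$, then $R(\ell,h)<P(h)$. If $(\ell,h)$ is above the threshold and $c<a_h$ at the solution of \eqref{eq:root}, then $R(\ell,h)<S(\ell,h)$.
\end{corollary}

\begin{proof}
Take the $\omega$ that attains $S(0,h)$. Since $(1-\ell)L_\ell(\omega)<\omega$, a slightly smaller $\omega$ shows that $S(\ell,h)<P(h)$. Also $R\le S$ by Theorem~\ref{thm:main} and Proposition~\ref{prop:S}.

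If $c<a_h$, then $\gamma/\beta>c\ge1-\ell$ by \eqref{eq:facts} below. So $L_h(\omega)<1+(1-\ell)L_\ell(\omega)$ at the solution. In the definition of $S$, the first ratio increases in $\omega$ and the second decreases, as differentiation shows. Hence $S>R$.
\end{proof}

The second case occurs for the last two columns of Table~\ref{tab:num}.

We now prove Theorem~\ref{thm:main}. For $\ell=0$ it follows from Proposition~\ref{prop:S} and Fact~\ref{fact}(ii), so \emph{we assume $\ell>0$}. Above the threshold, we fix a solution $\omega$ of \eqref{eq:root} and put $K=L_h(\omega)$ and $\xi=\alpha_\ell+\beta$. Since $a_\ell\ge1/e$, we have $c\ge a_h/(ea_\ell)$. Therefore
\begin{equation}\label{eq:basic}
\xi\le1,\qquad hK=\alpha_h\ge1,\qquad\ell K=\ell+(1-\ell)\xi-\gamma .
\end{equation}

\subsection{Upper Bound}

Below the threshold, Proposition~\ref{prop:S} gives the upper bound, by taking $\omega=1$ in the definition of $S$. Above the threshold it does so if $c=a_h$. So assume $c<a_h$. The ratio $\gamma/\beta$ is the logarithmic mean of $c$ and $a_h$, and hence
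\begin{equation}\label{eq:facts}
1-h\le1-\ell\le c<\gamma/\beta<a_h .
\end{equation}
In particular, $\omega<1$. An effective type can exceed $h$, so we extend $\alpha_s$ to all $s\in[\ell,1]$ by
\[
A(s)=\begin{cases}\alpha_s,&s\le h,\\ \alpha_h-\ln\big(1-(s-h)\omega/c\big),&s>h.\end{cases}
\]
This is finite, since $(s-h)\omega<1-h\le c$ for $s>h$. The next lemma divides one price layer between the two deviations.

\begin{lemma}\label{lem:item}
For all $s\in[\ell,1]$ and $q\in[0,1]$, it holds that $\varphi(q)-(\gamma-\beta q)^+\ge\max\{0,\ s\omega-A(s)q\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and $\varphi\ge0$, it suffices to check that
\[
1-e^{-\beta}\ge\gamma,\qquad e^{-A(s)}\le a_s,\qquad e^{-A(s)-\beta}\le a_s-\gamma .
\]
The first holds because $1-e^{-\beta}=\gamma/a_h$. For $s\le h$, the second is an equality, and the third follows from $a_s(1-e^{-\beta})=\gamma a_s/a_h\ge\gamma$. For $s>h$, we have $e^{-A(s)}=a_h-(s-h)\omega\,a_h/c\le a_s$ and $e^{-A(s)-\beta}=c-(s-h)\omega=a_s-\gamma$.
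\end{proof}

Fix a CCE, with $s_i$ and $u_i$ as in Lemmas~\ref{lem:eff}(a) and~\ref{lem:clause}.

\begin{lemma}\label{lem:agent}
Every agent $i$ satisfies $C_i+A(s_i)u_i-(\gamma V_i/s_i-\beta u_i)^+\le KV_i$.
\end{lemma}

\begin{proof}
If $V_i=0$, all terms vanish. Otherwise scale so that $V_i=1$, and drop the index $i$.

\medskip\noindent\textbf{Case 1:} $s\le h$. Put $g=su\ge0$. We have $g\le r(1-tC)+(1-r)(1-C)=1-sC$, so $sC\le\min\{s,1-g\}$. It therefore suffices to show that
\[
f_s(g):=\min\{s,1-g\}+\alpha_sg-(\gamma-\beta g)^+\le sK\qquad\text{for }s\in[\ell,h],\ g\in[0,1].
\]
Let $g_0=\gamma/\beta$. By \eqref{eq:facts}, $f_s$ is piecewise linear with breakpoints $1-s<g_0<1$. It increases on $[0,1-s]$. So we need to check three points.
\begin{itemize}\itemsep0pt
\item At $g=1$, we have $f_s(1)=sL_s(\omega)\le sK$.
\item At $g=1-s$, we have $f_s(1-s)/s=1+(1-s)L_s(\omega)+(\beta-\gamma)/s-\beta$. This decreases in $s$, since $\beta>\gamma$. At $s=\ell$ it equals $\Phi(\omega)=K$.
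\item At $g=g_0$, the difference $f_s(g_0)-sK=1-g_0+g_0\alpha_s-sK$ is convex in $s$. At $s=h$ it equals $(1-g_0)(1-\alpha_h)\le0$. At $s=\ell$ it is at most $0$, because $f_\ell(1-\ell)=\ell K$ and $f_\ell$ has slope $\xi-1\le0$ on $[1-\ell,g_0]$.
\end{itemize}

\noindent\textbf{Case 2:} $s>h$. Put $\rho=(1-s)/(1-h)\in[0,1)$. We first show that $\rho A(s)\le\alpha_h$, which is clear for $\rho=0$. As $c\ge1-h$, we have $1-(s-h)\omega/c\ge\rho$. For $\rho>0$ this gives
\[
\rho A(s)\le\rho\alpha_h-\rho\ln\rho\le\rho\alpha_h+1-\rho\le\alpha_h .
\]
Next, $r=(1-s)/(1-t)$, and $(1-tC)/(1-t)$ is nondecreasing in $t$ because $C\le1$. Since $t\le h<s$, it follows that $u\le\rho(1-hC)/h$. Hence $C+A(s)u\le C+K(1-hC)\le K$, where we used $hK\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
For each item $j$, let $D_j=\int_0^\infty(\gamma-\beta q_j(y))^+dy$. By Lemmas~\ref{lem:layers} and~\ref{lem:item}, we have $0\le D_j\le\E[p_j]$. Moreover, for all $y\ge0$ and $s\in[\ell,1]$,
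\begin{equation}\label{eq:split}
s\omega y-A(s)U_j(y)\le\E[p_j]-D_j,\qquad\gamma y-\beta U_j(y)\le D_j .
\end{equation}
Let $(O_i)$ be an optimal allocation, and let $w$ be a supporting clause of $O_i$. Sum the first inequality of \eqref{eq:split} over $j\in O_i$, with $s=s_i$ and $y=w_j/s_i$. By Lemma~\ref{lem:clause}, we get $\omega v_i(O_i)-A(s_i)u_i\le\sum_{j\in O_i}(\E[p_j]-D_j)$. Summing over the agents yields
\begin{equation}\label{eq:dev1}
\omega\,\OPT\le\sum_i\big(C_i+A(s_i)u_i\big)-\sum_jD_j .
\end{equation}
In the same way, the second inequality of \eqref{eq:split} gives $\gamma v_i(X)/s_i-\beta u_i\le\sum_{j\in X}D_j$ for every fixed set $X$. Average this over the distribution of the set that $i$ wins in equilibrium. The right side is nonnegative, so
\[
(\gamma V_i/s_i-\beta u_i)^+\le\sum_j\Prob[i\text{ wins }j]\,D_j .
\]
Each item has one winner, and thus $\sum_i(\gamma V_i/s_i-\beta u_i)^+\le\sum_jD_j$. Substituting this into \eqref{eq:dev1} and applying Lemma~\ref{lem:agent} gives $\omega\,\OPT\le K\cdot\LW$.
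\end{proof}

\subsection{Lower Bound}

For $y>0$ and $q\in(0,1)$, a \emph{$(y,q)$-block} consists of $k$ items with independent random prices. Each price has distribution function $q/(1-kz/y)$ on $0\le z\le(1-q)y/k$. The expected total price of the block is $y\varphi(q)$.

Consider an additive bidder of type $t$ who spreads a value $W$ evenly over the block, and who must bid at least an item's price to win it. The function $x\mapsto(W-tyx)q/(1-x)$ is monotone on $[0,1-q]$. Hence any bids that are independent of the prices give this bidder a gain of at most
\begin{equation}\label{eq:block}
\max\{Wq,\ W-ty(1-q)\}.
\end{equation}
If $W=ty$, this equals $Wq$.

The first construction gives the lower bound below the threshold.

\begin{lemma}\label{lem:below}
If $0<\ell\le1-1/e$, then $\CCE\text{-}\POA(\I^{T,\infty}_\add)\ge Q(\ell)$.
\end{lemma}

\begin{proof}
Take two agents of type $\ell$ and two items, and let agent~1 win all ties. Item~1 is a $(1/\ell,1-\ell)$-block with $k=1$, and both agents bid its price. The expected price is $1-Z$, where $Z=(1-\ell)L_\ell(1)$. On item~2, agent~1 bids $Z$ and agent~2 bids $0$. The values are $(1,0)$ for agent~1 and $(0,Z-\varepsilon)$ for agent~2.

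Agent~1 has value and expected payment $1$, so its gain is $1-\ell$. By \eqref{eq:block}, no deviation gains more. Any deviation that gives agent~2 positive value violates its ROI constraint. So this is a CCE, with $\LW=1$ and $\OPT=Q(\ell)-\varepsilon$.
\end{proof}

Above the threshold, put
\[
V=\frac1{\max\{c,1-\ell\}},\qquad C=\frac{V-1}{\ell}\le V,\qquad y_1=\frac1{\ell a_\ell},\qquad y_2=\frac{V}{\max\{\ell,1-c\}} .
\]
Define $y_3$ by
\begin{equation}\label{eq:y3}
y_1\varphi(a_\ell)+y_2\varphi(c)+y_3\varphi(a_h)=C ,
\end{equation}
and let $G=h(y_2c+y_3a_h)$. Appendix~\ref{app:y3} shows that $y_3>0$. Note also that $V\ge1/a_\ell=\ell y_1$, since $c\le a_\ell$ and $1-\ell\le a_\ell$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main} above the threshold]
Fix a small $\varepsilon>0$, and then a large $k$. We use four independent blocks, with parameters
\[
(y_1,a_\ell),\qquad(y_2,c),\qquad(y_3-\varepsilon,a_h),\qquad\Big(\frac{G+\varepsilon}{h},\ \frac{G}{G+\varepsilon}\Big).
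\]
There are two agents. Each valuation is the maximum of two clauses, and each clause is uniform within each block.
\begin{itemize}\itemsep0pt
\item Agent~1 has type $\ell$. One clause puts value $\ell y_1$ on block~1. The other puts value $V$ on block~2.
\item Agent~2 has type $h$. One clause puts values $hy_2$ and $h(y_3-\varepsilon)$ on blocks~2 and~3. The other puts value $G+\varepsilon$ on block~4.
\end{itemize}
On blocks~1--3, agent~2 bids the price of each item and agent~1 bids the price plus $1/k^2$. On block~4 the roles are reversed.

\medskip\noindent\emph{Feasibility and gains.}
Agent~1 obtains value $V$ and pays $C-\varepsilon\varphi(a_h)+3/k<V$ in expectation. Its gain is $1+\ell\varepsilon\varphi(a_h)-O(1/k)$. Agent~2 obtains value $G+\varepsilon$, and its expected payment is smaller than this for small $\varepsilon$ and large $k$. Its gain is $G+G\ln(1+\varepsilon/G)-O(1/k)$.

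\medskip\noindent\emph{Deviations.}
We first apply \eqref{eq:block} to each clause separately. For agent~2, both clauses give a gain of at most $G$. For agent~1, the first clause gives at most $\ell y_1a_\ell=1$. The second gives at most
\[
\max\{Vc,\ V-\ell y_2(1-c)\}=V\max\{c,1-\ell\}=1 .
\]
Now fix a deterministic deviation of either agent. Let $X_1$ and $X_2$ be the values of its two clauses on the set it wins. Different items are won independently, so $X_1$ and $X_2$ have variance $O(1/k)$, uniformly over deviations. Hence
\[
\E[\max\{X_1,X_2\}]\le\max\{\E[X_1],\E[X_2]\}+O(k^{-1/2}).
\]
So every deviation, deterministic or random, gains at most $1+O(k^{-1/2})$ for agent~1 and at most $G+O(k^{-1/2})$ for agent~2. For large $k$, the profile is therefore a CCE.

\medskip\noindent\emph{Welfare.}
We have $\LW=V+G+\varepsilon$. Giving block~1 to agent~1 and blocks~2 and~3 to agent~2 shows that $\OPT\ge\ell y_1+hy_2+h(y_3-\varepsilon)$. As $\varepsilon$ is arbitrary, it remains to prove that
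\begin{equation}\label{eq:ratio}
\omega(\ell y_1+hy_2+hy_3)=K(V+G).
\end{equation}
The definitions give
\[
\ell\omega=\varphi(a_\ell)+a_\ell\alpha_\ell,\qquad h\omega=\varphi(c)+c\alpha_h-(\gamma-c\beta),\qquad h\omega=\varphi(a_h)+a_h\alpha_h .
\]
Multiply these by $y_1,y_2,y_3$ and add. By \eqref{eq:y3}, the left side of \eqref{eq:ratio} equals $C+\alpha_\ell/\ell-y_2(\gamma-c\beta)+KG$. So we need
\[
C+\alpha_\ell/\ell-y_2(\gamma-c\beta)=KV .
\]
If $c<1-\ell$, then $\beta=\gamma=0$ and $C=V=1/(1-\ell)$, and this is the last identity in \eqref{eq:basic}. If $c\ge1-\ell$, then $V=1/c$ and $y_2=1/(\ell c)$, so we need $1-c+c\xi-\gamma=\ell K$. By \eqref{eq:basic}, this is equivalent to $(c-1+\ell)(\xi-1)=0$. That holds because in this case $c=1-\ell$ or $c=a_h/(ea_\ell)$.
\end{proof}

\section{Liquid Welfare Guarantees for Mixed and Correlated Equilibria}

\subsection{Additive Valuations}

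\begin{theorem}\label{thm:add}
Let $\ell>0$ and $\EQ\in\{\MNE,\CE\}$. Then $\EQ\text{-}\POA(\I^T_\add)=2$ and $\EQ\text{-}\POA(\I^{T,\infty}_\add)=2-\ell$. The upper bounds also hold for $\OPT^*$.
\end{theorem}

We use the efficiency of CE in a single first-price auction. We include a proof, since we need the statement for an arbitrary tie-breaking rule.

\begin{lemma}[Feldman, Lucier and Nisan~\cite{FLN}]\label{lem:FLN}
Consider random bids in a single first-price auction among unconstrained utility maximizers with values $y_1\ge y_2\ge\cdots$. Suppose that no agent gains from a swap. Then, almost surely, the price $p$ is at most the winner's value and at least every loser's value.
\end{lemma}

\begin{proof}
The first claim holds because an agent can replace all bids above its value by $0$.

Let $m$ be the essential infimum of $p$, and suppose that $m<y_2$. Choose $z$ with $m<z<(m+y_2)/2$, and let $\pi=\Prob[p<z]>0$. Some agent $i\in\{1,2\}$ wins at a price below $z$ with probability at most $\pi/2$. So its bids below $z$ earn at most $(y_i-m)\pi/2$. Raising them to $z$ earns at least $(y_i-z)\pi$, which is more. Hence $p\ge y_2$ almost surely.

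This proves the second claim unless $y_1>y_2$ and agent~1 loses with positive probability. In that case $p=y_2$ whenever agent~1 loses. Its bids of at most $y_2$ then earn strictly less than $(y_1-y_2)\Prob[p=y_2]$. Raising them to $y_2+\varepsilon$ earns at least $(y_1-y_2-\varepsilon)\Prob[p=y_2]$, a contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Fix a CE, and take $s_i\ge\ell>0$ from Lemma~\ref{lem:eff}(b). Values and payments add up over the items, and a swap may change the bid on just one item. So Lemma~\ref{lem:FLN} applies to each item $j$ with the values $v_{ij}/s_i$. Almost surely,
\begin{equation}\label{eq:walras}
v_{ij}\ge s_ip_j\ \text{ if $i$ wins $j$},\qquad v_{ij}\le s_ip_j\ \text{ otherwise}.
\end{equation}

Let $(O_i)$ be any random allocation, independent of the bids, and let $Z_i=\E[\sum_{j\in O_i}p_j]$. If $s_i\le1$, then \eqref{eq:walras} gives $\E[v_i(O_i)]\le V_i+Z_i$. If $s_i>1$, then $\bud_i=C_i\le V_i$. In both cases,
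\[
\min\{\E[v_i(O_i)],\bud_i\}\le\min\{V_i,\bud_i\}+Z_i .
\]
Summing over $i$ and using \eqref{eq:rev} gives $\OPT^*\le2\,\LW$. The matching lower bound is in Fact~\ref{fact}(i).

Without budgets, every $s_i$ lies in $[\ell,1]$. By \eqref{eq:walras}, the value of any agent for item $j$ exceeds the winner's value by at most $(1-\ell)p_j$. Hence $\OPT-\LW\le(1-\ell)\sum_j\E[p_j]\le(1-\ell)\LW$.

For tightness, take two agents of type $\ell$ with values $(1-\ell,\ell)$ and $(0,1)$. Both bid $(0,1)$, and agent~1 wins ties. Agent~1 has value and payment $1$. It gets item~1 for free and cannot obtain a positive gain from item~2. Agent~2 cannot obtain positive value without violating its ROI constraint. So this is an MNE, with $\LW=1$ and $\OPT=2-\ell$.
\end{proof}

\subsection{Submodular Valuations}\label{sec:grid}

We adapt the construction of~\cite{CKST}. Fix $t\in(0,1]$ and integers $d,k\ge2$. The \emph{grid} has item set $[k]^d$. An \emph{$i$-line} is a set of $k$ items that agree in all coordinates other than the $i$th. There are $d$ \emph{grid bidders} of type $t$. Bidder $i$ values a set by the number of $i$-lines it meets, which is a submodular function. Put
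\[
q=(1-1/k)^{d-1},\qquad H(z)=\Big(\frac{q}{1-tz}\Big)^{1/(d-1)}\quad\text{for }0\le z\le\frac{1-q}{t}.
\]
Independently of the others, bidder $i$ picks a uniformly random slice $\{x:x_i=\text{const}\}$ and a level $z$ with distribution function $kH(z)-k+1$. This distribution has no atoms. The bidder bids $z$ on the slice and $0$ on the rest of the grid. All other agents bid $0$ on the grid, and one of them wins the ties at $0$.

\begin{lemma}\label{lem:grid}
On the grid, the following statements hold.
\begin{enumerate}\itemsep0pt
\item[(i)] Each grid bidder has gain $qk^{d-1}$, and no deviation gains more.
\item[(ii)] Another agent of type $t$, with value $1-1/d$ for one grid item, gains at most $(1-1/d)(1-1/k)^d$ from any bid on it.
\item[(iii)] If $d,k\to\infty$ and $q\to q_*\in(0,1)$, the expected price of an item tends to $\varphi(q_*)/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
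The bid of a grid bidder on a fixed item has distribution function $H$. All items of an $i$-line receive the same bids from the opponents of $i$. So bids on this line with maximum $z$ give $i$ a gain of at most $(1-tz)H(z)^{d-1}\le q$, where $H=1$ beyond its support. The prescribed strategy bids on one item of each of the $k^{d-1}$ lines and attains $q$ on each. This proves (i).

The price of an item has distribution function $H^d$. Its logarithmic derivative shows that $(1-1/d-tz)H(z)^d$ is nonincreasing wherever it is positive, which gives (ii). Statement (iii) follows by integrating $1-H^d$.
\end{proof}

\begin{theorem}\label{thm:sub}
For every type set $T$, every $\val\in\{\sub,\xos\}$ and every $\EQ\in\{\MNE,\CE,\CCE\}$, it holds that $\EQ\text{-}\POA(\I^T_\val)=P(h)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:S}, we only need the lower bound for submodular valuations and MNE. By Fact~\ref{fact}(i), we may assume $h>\theta$. Take the grid with $t=h$.

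Set the budget of each grid bidder equal to its expected payment. Give it, additively, one extra item whose value equals this budget. All agents bid $0$ on that item and its owner wins the tie. Add one budget-free agent of type $h$ with additive value $1-1/d$ for each grid item, and let it win the ties at $0$ on the grid. All constraints hold, and the profile is an MNE by Lemma~\ref{lem:grid}.

The grid bidders contribute their budgets to $\LW$, and these sum to the expected revenue. They contribute the same amount if they receive only their extra items, which leaves the whole grid to the additional agent. Let $\omega$ solve $L_h(\omega)=1+\omega$, put $a=1-h\omega$, and let $d,k\to\infty$ with $q\to a$. Since $\varphi(a)/h=\omega-a(1+\omega)$, the POA is at least
\[
\frac{\varphi(a)/h+1}{\varphi(a)/h+a}=\frac{(1+\omega)(1-a)}{\omega(1-a)}=P(h).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Q}
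If $\ell>0$, then $\MNE\text{-}\POA(\I^{T,\infty}_\sub)\ge Q(\ell)$.
\end{theorem}

\begin{proof}
All agents have type $t=\ell$, and we take $d\le k$. Call a grid item $x$ \emph{assigned} to bidder $i$ if its coordinates sum to $i$ modulo $k$. Each $i$-line contains exactly one such item, so the items assigned to $i$ have value $k^{d-1}$ for $i$.

\medskip\noindent\textbf{Case 1:} $t>1-1/e$. This is the instance of~\cite{CKST} with rescaled bids. Take $d=k$, and let an agent of value zero win the ties at $0$. As $q>1/e>1-t$, all bids are below $1$, so the ROI constraints hold. The profile is an MNE with $\LW=k^d(1-(1-1/k)^k)$, while $\OPT\ge k^d$. The ratio tends to $e/(e-1)$.

\medskip\noindent\textbf{Case 2:} $t\le1-1/e$. For large $k$, let $d$ be the least integer with $(1-1/k)^d\le1-t$. Then $2\le d\le k$ and $q>1-t$. Also $d\to\infty$ and $q\to1-t$ as $k\to\infty$. All grid bids are below $1$, so the expected value of a grid bidder exceeds its expected payment by some $\Delta>0$. We add further items, each with a fixed price.
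\begin{itemize}\itemsep0pt
\item Each grid bidder gets one item of price $\Delta/(1-t)$, which it values additively at $t$ times the price. It bids the price.
\item Each unassigned grid item gets a \emph{twin} of price $1-1/d$. A new agent, the \emph{filler}, has value $1-1/d$ for each such pair of which it holds at least one item. It bids the price on the twins.
\item A second new agent, the \emph{rival}, values each added item additively at its price and bids that price. It loses these ties, and it wins the ties at $0$ on the grid.
\end{itemize}
All other bids are $0$. Every agent has expected value equal to its expected payment, so the profile is feasible.

A grid bidder cannot obtain a positive gain from its added item, so it has no better deviation by Lemma~\ref{lem:grid}(i). The filler gains $(1-1/d)(1-t)$ from each pair. Bids that win the twin gain no more than this. Neither do bids that lose the twin, by Lemma~\ref{lem:grid}(ii) and the choice of $d$. The rival cannot obtain positive value without violating its ROI constraint. Hence the profile is an MNE.

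Each grid bidder has gain $qk^{d-1}$ and therefore value $qk^{d-1}/(1-t)$. So
\[
\LW=\frac{dqk^{d-1}}{1-t}+(1-1/d)(k-d)k^{d-1}=(1+o(1))k^d .
\]
The revenue equals $\LW$. By Lemma~\ref{lem:grid}(iii), the added items thus have total price $(1-\varphi(1-t)/t+o(1))k^d$. Give these items to the rival, the assigned items to their bidders, and the remaining items to the filler. This allocation has welfare $(2-\varphi(1-t)/t+o(1))k^d$, and $2-\varphi(1-t)/t=Q(t)$.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:Q} with Lemma~\ref{lem:below} and Fact~\ref{fact}(iii) gives the last row of Table~\ref{tab:all}.

\begin{corollary}\label{cor:rest}
Let $\ell>0$, and suppose that $\val\in\{\sub,\xos\}$ or $\EQ=\CCE$. Then $Q(\ell)\le\EQ\text{-}\POA(\I^{T,\infty}_\val)\le R(\ell,h)$. The two bounds coincide if $\ell=h$ or if $(\ell,h)$ is below the threshold.
\end{corollary}

\appendix
\section{Missing Material of Section~\ref{sec:cce}}

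\subsection{Existence of a Solution to \eqref{eq:root}}\label{app:root}

Let $(\ell,h)$ be above the threshold. Then $h>1-1/e$. This is clear for $h=1$, and otherwise it follows from $L_h(1)>1+(1-\ell)L_\ell(1)\ge1+(1-h)L_h(1)$.

The inequalities in \eqref{eq:root} therefore define a nonempty interval. Its endpoints are $\omega_0=(1-1/e)/h$ and $\omega_1=\min\{1,(1-1/e)/\ell\}$, where $\omega_1=1$ if $\ell=0$, and $\omega_1$ is excluded if $h\omega_1=1$. Both $L_h$ and $\Phi$ are continuous on this interval. So it suffices to show that $\Phi\ge L_h$ at $\omega_0$, and that $\Phi\le L_h$ at or near $\omega_1$.

\medskip\noindent\emph{Left endpoint.}
Here $a_h=1/e$ and $L_h=1/h$. If $c=a_h$, then $\Phi\ge1+(1-h)L_h=1/h$. If $c<a_h$, then $1-\ell<1/e$ and $\gamma\le\beta/e$, and also $\xi=\alpha_\ell+\beta\le1$. Hence
\begin{align*}
\ell\Phi=1-(1-\ell)(1-\xi)-\gamma&\ge1-\frac{1-\alpha_\ell}{e}=1-\frac{\ln(ea_\ell)}{e}\\
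&\ge1-\Big(a_\ell-\frac1e\Big)\ge1-\frac{a_\ell-1/e}{1-1/e}=\frac{\ell}{h}.
\end{align*}

\noindent\emph{Right endpoint.}
If $\omega_1<1$, then $a_\ell=1/e$ there. So $c=a_h$ and $\Phi=1/\ell=L_\ell\le L_h$. If $\omega_1=1$ and $h<1$, then $a_h\le1-\ell$. So $c=a_h$, and $\Phi<L_h$ because the pair is above the threshold. If $\omega_1=h=1$, then $\ell<1$. For $\omega$ close to $1$ we again have $c=a_h$ and hence $\Phi\le2$, while $L_h\to\infty$.\qed

\subsection{Positivity of $y_3$}\label{app:y3}

We must show that $y_1\varphi(a_\ell)<C-y_2\varphi(c)$. Since $\varphi$ is convex and decreases to $\varphi(1)=0$, both $\varphi(q)/q$ and $\varphi(q)/(1-q)$ are decreasing. As $a_\ell\ge1/e$, we get
\[
\frac{\varphi(a_\ell)}{a_\ell}\le e-2,\qquad\frac{\varphi(a_\ell)}{1-a_\ell}\le\frac{e-2}{e-1}<0.42 .
\]

\noindent\textbf{Case 1:} $c\ge1-\ell$. Here $V=1/c$ and $y_2=1/(\ell c)$. Using $c\le1/e$, we obtain
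\[
\ell\big(C-y_2\varphi(c)\big)=-\ln c\ge1>e-2\ge\ell y_1\varphi(a_\ell).
\]

\noindent\textbf{Case 2:} $c<1-\ell$. Here $c=a_h$, $C=V=1/(1-\ell)$ and $y_2=V/(1-a_h)$. Also $K=1+(1-\ell)L_\ell(\omega)\le2$. Write $x=\alpha_h=hK\le2$. Then $C-y_2\varphi(c)=Vx/(e^x-1)$, so we need
\[
Y:=\frac{(1-\ell)\varphi(a_\ell)}{\ell a_\ell}<\frac{x}{e^x-1}.
\]
The right side is decreasing in $x$. Since $\ell\ge1-a_\ell$, we have $Y\le\varphi(a_\ell)/(1-a_\ell)<0.42$. If $x\le3/2$, the right side exceeds $0.43$, and we are done.

If $3/2<x\le2$, the right side exceeds $0.31$. Using $\varphi(a_\ell)/\ell=\omega-a_\ell L_\ell(\omega)$ and $a_\ell\ge1-\ell$, we get
\[
Y=\frac{(1-\ell)\omega}{a_\ell}-(K-1)\le1-(K-\omega)=1-\frac{x-1+e^{-x}}{h}\le2-x-e^{-x}<0.28 .
\]
This completes the proof.\qed

\end{document}
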